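\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof for Rooted $C_5$-Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $C_5$-minor rooted at vertices $x_1,\ldots,x_5$ of a graph consists of five disjoint connected sets, one containing each $x_i$, such that cyclically consecutive sets are joined by an edge. Du, Li and Yu determined the $5$-massed pairs in which such a minor is missing, and deduced that it always exists in a $10$-connected graph. We give a short proof of their full theorem, including the description of the exceptional pairs. The two long case analyses of the original proof are replaced by counting, and the only outside result used is Menger's theorem.
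\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. Let $G$ be a graph and $S\subseteq V(G)$. We write $N_G(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and put $N_G[S]=S\cup N_G(S)$. The number of edges meeting $S$ is $\rho_G(S)$, the number of edges between disjoint sets $S$ and $T$ is $e_G(S,T)$, and the degree of a vertex $v$ is $d_G(v)$. An omitted subscript always stands for $G$. The graph $G+K_S$ arises from $G$ by adding all missing edges inside $S$. We call $S$ \emph{connected} if the induced subgraph $G[S]$ is connected, and we identify components with their vertex sets.

A minor is \emph{rooted} if its branch sets are required to contain prescribed vertices. Rooted $K_4$-minors are well understood through the work of Robertson, Seymour and Thomas \cite{RST} on Hadwiger's conjecture and that of Fabila-Monroy and Wood \cite{FW}. With more roots, one looks for sufficient conditions in terms of connectivity and density. Thomas and Wollan \cite{TW} found such conditions for disjoint paths with prescribed ends, and Wollan \cite{W} did so for arbitrary rooted minors.

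This paper concerns cycles whose roots appear in a prescribed order. For distinct vertices $x_1,\ldots,x_k$ of $G$, a \emph{$C_k$-minor} of $(G,x_1\ldots x_k)$ is a sequence of disjoint connected sets $X_1,\ldots,X_k$ such that $x_i\in X_i$ and $X_i\cup X_{i+1}$ is connected for all $i\in[k]$. Here and below, indices are cyclic. A pair $(G,X)$ with $X\subseteq V(G)$ is \emph{cycle-linked} if there is such a minor for every ordering of $X$. For $|X|=2$ this asks for a path between the two roots, and for $|X|\le 1$ it always holds. Du, Li and Yu \cite{DLY} proved the following.

\begin{theorem}[Du, Li and Yu]\label{thm:conn}
If $X$ is a set of five vertices in a $10$-connected graph $G$, then $(G,X)$ is cycle-linked.
\end{theorem}

Their main theorem replaces connectivity by a density condition of Thomas and Wollan. Define the \emph{excess} of $S\subseteq V(G)$ by
\[
\mu_G(S)=\rho_G(S)-5|S|.
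\]
The pair $(G,X)$ is \emph{$5$-massed} if
\begin{itemize}
\item[(M1)] $\mu(V(G)\setminus X)>0$, and
\item[(M2)] $\mu(S)\le 0$ for every $S\subseteq V(G)\setminus X$ with $|N(S)|<|X|$.
\end{itemize}
In \cite{DLY}, (M2) is stated for the sets $B\setminus A$, where $(A,B)$ is a separation of $G$ with $X\subseteq A$ and $|A\cap B|<|X|$. These are the same sets: we have $N(B\setminus A)\subseteq A\cap B$, and a set $S$ as in (M2) arises from the separation $(V(G)\setminus S,N[S])$.

\begin{theorem}[Du, Li and Yu]\label{thm:main}
Let $(G,X)$ be a $5$-massed pair with $|X|\le 5$ that is not cycle-linked. Then $|X|=5$ and $\mu(V(G)\setminus X)=1$. Moreover, there are an ordering $x_1,\ldots,x_5$ of $X$, with $x_ix_{i+1}\notin E(G)$ for all $i\in[5]$, and vertices $a,b\notin X$ such that
\begin{itemize}
\item[(1)] $a$ and $b$ are adjacent to each other and to all of $X$, and
\item[(2)] every component $C$ of $G-(X\cup\{a,b\})$ has $\mu(C)=0$ and $N(C)\subseteq\{a,b,x_i,x_{i+2}\}$ for some $i\in[5]$.
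\end{itemize}
\end{theorem}

We call a pair \emph{exceptional} if it satisfies the conclusion of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:conn} from Theorem~\ref{thm:main}]
Every nonempty $S\subseteq V(G)\setminus X$ has at least five neighbors, so (M2) holds. Also $G$ has at least $5|V(G)|$ edges, at most ten of which lie inside $X$, so $\mu(V(G)\setminus X)\ge 15$. Hence $(G,X)$ is $5$-massed and not exceptional.
\end{proof}

Dvo\v{r}\'ak \cite{D} has since shown that a $5$-connected graph with $n$ vertices and at least $4n-10$ edges has a $K_5$-minor rooted at any five vertices, which strengthens Theorem~\ref{thm:conn}. His proof relies on the characterization in \cite{FW}. The general form of his result assumes (M2) with $\rho(S)-4|S|$ in place of $\mu(S)$. This is a more restrictive condition, so that result does not directly give Theorem~\ref{thm:main}.

Like the proof in \cite{DLY}, our proof of Theorem~\ref{thm:main} follows the scheme of Thomas and Wollan \cite{TW}, whose use of triangles and of a vertex of small degree goes back to Mader \cite{M}. Lemmas~\ref{lem:one}--\ref{lem:rigid}, and the verification of (M2) in Lemma~\ref{lem:triangles}, are adapted from \cite{DLY}. Most of the proof in \cite{DLY}, however, consists of two case analyses, and we avoid both.

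The first, in \cite[Lemma 2.5]{DLY}, treats an edge whose contraction yields an exceptional pair. In Section~\ref{sec:min} we show that the components in (2) have excess zero before the contraction as well. This leaves three vertices that send at least $13$ edges to $X$, and the minor is immediate.

The second, in \cite[Lemmas 3.2 and 3.3]{DLY}, finds the minor around a vertex of degree at most $9$. We choose this vertex more carefully, counting its edges to $X$ twice. This weighted degree appears in \cite{D}, and Chang, Deng, Tang and Yang \cite[Section 3.2]{CDTY} choose a vertex in the same way for a different rooted minor. With this choice, a single short argument in Section~\ref{sec:local} handles all possible neighborhoods and any number of roots up to five.

\section{Properties of a minimal counterexample}\label{sec:min}

We start with some facts about arbitrary pairs. If $(G,X)$ is cycle-linked, then so is $(G,Y)$ for every $Y\subseteq X$, as one sees by merging consecutive branch sets. If $e$ is an edge not inside $X$, and $(G-e,X)$ or $(G/e,X)$ is cycle-linked, then so is $(G,X)$. The next lemma says that a cycle-linked piece can do the work of a clique.

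\begin{lemma}\label{lem:clique}
Let $S\subseteq V(G)\setminus X$ and $G'=(G-S)+K_{N(S)}$. If $(G[N[S]],N(S))$ and $(G',X)$ are cycle-linked, then so is $(G,X)$.
\end{lemma}

\begin{proof}
Given an ordering of $X$, take a corresponding minor $X_1,\ldots,X_k$ in $G'$. List the vertices of $X_1\cap N(S)$, then those of $X_2\cap N(S)$, and so on. Take a cycle minor in $G[N[S]]$ rooted at this list, and let $D_i$ be the union of its branch sets with roots in $X_i$. By the order of the list, each of $D_i$ and $D_i\cup D_{i+1}$ is empty or connected in $G$. Thus an added edge inside $X_i$ can be replaced by a path in $D_i$, and one between $X_i$ and $X_{i+1}$ by a path in $D_i\cup D_{i+1}$. The sets $X_i\cup D_i$ are disjoint, so they form the required minor in $G$.
\end{proof}

We need only one explicit $C_5$-minor.

\begin{lemma}\label{lem:model}
Let $Y=\{y_1,\ldots,y_5\}$ be a set of five neighbors of a vertex $a$ in a graph $G$. Then $(G,y_1\ldots y_5)$ has a $C_5$-minor if
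\begin{itemize}
\item[(i)] there are a connected set $B\subseteq V(G)\setminus(Y\cup\{a\})$ with $Y\subseteq N(B)$ and, for some $i$, a $y_i$-$y_{i+1}$ path $P$ with no internal vertex in $Y\cup B\cup\{a\}$; or
\item[(ii)] two vertices $b,c\notin Y\cup\{a\}$ each have at least four neighbors in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), rotate the ordering so that $i=3$. In (ii), rotate it so that $b$ is adjacent to $y_1,\ldots,y_4$. Then $c$ is adjacent to both $y_1,y_2$ or to both $y_3,y_4$, and by reflection we may assume the latter; put $B=\{b\}$ and $P=y_3cy_4$. In either case the minor is
\[
\{y_1\},\quad B\cup\{y_2\},\quad V(P)\setminus\{y_4\},\quad \{y_4\},\quad \{y_5,a\}.\qedhere
\]
\end{proof}

For the rest of the paper, let $(G,X)$ be a counterexample to Theorem~\ref{thm:main} with $|V(G)|$ minimum and, subject to this, with $|E(G)|$ minimum. Thus $|X|\le5$, and $(G,X)$ is $5$-massed but neither cycle-linked nor exceptional.

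\begin{lemma}\label{lem:one}
At most one vertex has five neighbors in $X$.
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ are two such vertices, and let $x_1,\ldots,x_5$ be an ordering of $X$ with no $C_5$-minor. By Lemma~\ref{lem:model}(i) with $B=\{b\}$, no $x_ix_{i+1}$ is an edge, and no component $C$ of $G-(X\cup\{a,b\})$ is adjacent to two consecutive roots. So each $C$ has $N(C)\subseteq\{a,b,x_i,x_{i+2}\}$ for some $i$, and $\mu(C)\le0$ by (M2). Now
\[
1\le\mu(V(G)\setminus X)=e(\{a\},\{b\})+\sum_C\mu(C)\le 1.
\]
Equality forces $ab\in E(G)$ and $\mu(C)=0$ for all $C$. Hence $(G,X)$ is exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{lem:violate}
Let $G'$ be a graph with $X\subseteq V(G')$ and $|V(G')|<|V(G)|$. If (M2) fails for $(G',X)$, then it fails for a set $T$ such that $(G'[N_{G'}[T]],N_{G'}(T))$ is cycle-linked.
\end{lemma}

\begin{proof}
Choose $T$ violating (M2) with $|N_{G'}(T)|$ minimum. Subsets of $T$ have the same neighborhood and excess in $G'[N_{G'}[T]]$ as in $G'$, so the pair in question is $5$-massed. It has at most four roots, so it is cycle-linked by the minimality of $G$.
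\end{proof}

Call a nonempty set $S\subseteq V(G)\setminus X$ \emph{rigid} if $(G[N[S]],Y)$ is cycle-linked whenever $X\cap N(S)\subseteq Y\subseteq N(S)$ and $|Y|\le5$. It suffices to check this for $|Y|=\min\{5,|N(S)|\}$. In particular, if $|N(S)|\le5$, the condition just says that $(G[N[S]],N(S))$ is cycle-linked.

\begin{lemma}\label{lem:rigid}
There is no rigid set.
\end{lemma}

\begin{proof}
Suppose that $S$ is a maximal rigid set. By Menger's theorem, there are a family of disjoint $X$-$N(S)$ paths and a set $Z$, consisting of one vertex from each of them, that meets every $X$-$N(S)$ path. We take the paths to meet $N[S]$ only in their last vertices. The set $Y$ of these last vertices contains $X\cap N(S)$, so $(G[N[S]],Y)$ is cycle-linked. If $|Z|=|X|$, then extending branch sets along the paths shows that $(G,X)$ is cycle-linked. Hence $|Z|<|X|$.

Let $S'$ be the union of the components of $G-Z$ that meet $S$. Then $S\subseteq S'\subseteq V(G)\setminus X$, the segments of the paths from $Z$ to $Y$ lie in $S'\cup Z$, and $N(S')=Z$. Extending branch sets along these segments shows that $S'$ is rigid. Therefore $S'=S$ and $N(S)=Z$, and (M2) gives $\mu(S)\le0$.

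Let $G'=(G-S)+K_Z$, and let $m$ be the number of added edges that are not inside $X$. By Lemma~\ref{lem:clique}, $(G',X)$ is not cycle-linked. It satisfies (M1), since
\begin{equation}\label{eq:m}
\mu_{G'}(V(G')\setminus X)=\mu(V(G)\setminus X)-\mu(S)+m\ge1+m.
\end{equation}
Suppose that it violates (M2), and take $T$ from Lemma~\ref{lem:violate}. Then $T$ meets $Z$, for otherwise $T$ would violate (M2) in $G$. As $Z$ is a clique of $G'$, we get $Z\subseteq N_{G'}[T]$ and $N(S\cup T)=N_{G'}(T)$. Lemma~\ref{lem:clique}, applied to $G[N[S\cup T]]$ with root set $N(S\cup T)$, now shows that $S\cup T$ is rigid, contrary to the choice of $S$.

So $(G',X)$ is $5$-massed, and it is exceptional by minimality. Then \eqref{eq:m} gives $m=0$. Hence the two vertices in (1) are adjacent to all of $X$ already in $G$, contradicting Lemma~\ref{lem:one}.
\end{proof}

We turn to edge contractions. Put $G^+=G+K_X$.

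\begin{lemma}\label{lem:triangles}
If $uv\in E(G)$ and $v\notin X$, then $u$ and $v$ have at least five common neighbors in $G^+$.
\end{lemma}

\begin{proof}
Suppose not, and let $G'=G/uv$, where the new vertex keeps the name $u$. The number of edges not inside $X$ drops by one more than the number of common neighbors of $u$ and $v$ in $G^+$, hence by at most five. So $(G',X)$ satisfies (M1), and it is not cycle-linked.

\medskip
\noindent\emph{Claim.} If $T\subseteq V(G)\setminus(X\cup\{u,v\})$ satisfies $|N_{G'}(T)|<|X|$ and $\mu_{G'}(T)\ge0$, then $\mu_G(T)=\mu_{G'}(T)=0$.

\medskip
We have $\mu_G(T)=\mu_{G'}(T)+c$, where $c$ is the number of common neighbors of $u$ and $v$ in $T$. So it is enough to rule out $\mu_G(T)>0$. In that case (M2) gives $|N(T)|\ge|X|$, which forces $|N(T)|=|X|$ and $u,v\in N(T)$. The pair $(G[N[T]],N(T))$ inherits (M2) from $(G,X)$ and is therefore $5$-massed. It is not cycle-linked, by Lemma~\ref{lem:rigid}, and it omits a vertex of $X$, since $v\in N(T)\setminus X$. By minimality it is exceptional. But then $\mu_G(T)=1$ and $c\ge2$, so $\mu_{G'}(T)<0$. This contradiction proves the claim.

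\medskip
Suppose that $(G',X)$ violates (M2), and take $T$ from Lemma~\ref{lem:violate}. The claim shows that $u\in T$. Undoing the contraction, we find that $T\cup\{v\}$ is rigid in $G$, contradicting Lemma~\ref{lem:rigid}.

Thus $(G',X)$ is $5$-massed, and it is exceptional by minimality. Let $a,b$ be as in (1) and (2), and put $W=\{a,b,v\}$. By Lemma~\ref{lem:one} we have $u\in X\cup\{a,b\}$, so $G-(X\cup W)=G'-(X\cup\{a,b\})$. By (2) and the claim, every component of this graph has excess zero in $G$. Therefore
\[
1\le\mu(V(G)\setminus X)=e(W,X)+|E(G[W])|-15\le e(W,X)-12.
\]
So $e(W,X)\ge13$, and by Lemma~\ref{lem:one} the three vertices of $W$ have five, four and four neighbors in $X$. Lemma~\ref{lem:model}(ii) now shows that $(G,X)$ is cycle-linked, a contradiction.
\end{proof}

For $v\notin X$, let $t(v)=|N(v)\cap X|$.

\begin{lemma}\label{lem:degree}
Some vertex $a\notin X$ satisfies $d(a)+\max\{1,t(a)\}\le10$.
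\end{lemma}

\begin{proof}
Fix $x\in X$. By (M1) and (M2), $x$ has a neighbor $v\notin X$. Let $G'=G-xv$. Suppose that a set $T$ violates (M2) in $(G',X)$. Since it does not do so in $(G,X)$, we must have $v\in T$ and $x\notin N_{G'}(T)$. Each common neighbor of $x$ and $v$ in $G^+$ lies in $X\cup N_{G'}(x)$, hence outside $T$, and hence in $N_{G'}(T)$. So $|N_{G'}(T)|\ge5$ by Lemma~\ref{lem:triangles}, which is impossible. Thus $(G',X)$ satisfies (M2). It is not cycle-linked, and by Lemma~\ref{lem:one} it is not exceptional. By minimality it violates (M1), and so $\mu(V(G)\setminus X)=1$.

Exactly $t(v)-1$ common neighbors of $x$ and $v$ in $G^+$ lie in $X$. Counting $v$ itself, we see from Lemma~\ref{lem:triangles} that $x$ has at least $7-t(v)\ge2$ neighbors outside $X$. By Lemma~\ref{lem:one} we may therefore choose $v$ with $t(v)\le4$, and so $x$ has at least three such neighbors. With $n=|V(G)\setminus X|$, at most $n-3$ vertices $w\notin X$ have $t(w)=0$. Hence
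\[
\sum_{w\notin X}\bigl(d(w)+\max\{1,t(w)\}\bigr)\le 2\rho(V(G)\setminus X)+(n-3)=11n-1,
\]
and some term is at most $10$.
\end{proof}

\section{A small dense neighborhood}\label{sec:local}

Let $a$ be a vertex given by Lemma~\ref{lem:degree}.

\begin{lemma}\label{lem:local}
The set $\{a\}$ is rigid.
\end{lemma}

\begin{proof}
This is trivial if $a$ is isolated. Otherwise $H=G^+[N(a)]$ has minimum degree at least five by Lemma~\ref{lem:triangles}, and so $d(a)\ge6$. Let $Y=\{y_1,\ldots,y_5\}$ be a set of five neighbors of $a$ that contains $X\cap N(a)$, and suppose that $(G[N[a]],y_1\ldots y_5)$ has no $C_5$-minor. We derive a contradiction by applying Lemma~\ref{lem:model} in $G[N[a]]$.

Put $U=N(a)\setminus Y$. By the choice of $a$,
\begin{equation}\label{eq:U}
1\le|U|\le4\qquad\text{and}\qquad |U|+|X\cap Y|\le5.
\end{equation}
Every edge of $H$ that is not inside $X\cap Y$ belongs to $G$. A vertex of $Y$ that is nonadjacent in $H$ to $j$ other vertices of $Y$ has at least $j+1$ neighbors in $U$. In particular, $Y\subseteq N(U)$.

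Choose $u\in U$ with the most neighbors in $Y$, and let $B=U\setminus\{u\}$. By Lemma~\ref{lem:model}(ii), each vertex of $B$ has at most three neighbors in $Y$, and so it has a neighbor in $B$. As $|B|\le3$, the set $B$ is empty or connected. Hence either $U$ is connected, or $u$ has no neighbor in $U$ and is adjacent to all of $Y$. In both cases some connected subset of $U$ is adjacent to all of $Y$, so Lemma~\ref{lem:model}(i) shows that no $y_iy_{i+1}$ is an edge of $G$.

By \eqref{eq:U}, some $y_i$ is not in $X$. It is nonadjacent in $H$ to $y_{i-1}$ and $y_{i+1}$, so $|U|\ge3$, and \eqref{eq:U} gives $|X\cap Y|\le2$. It follows that \emph{every} $y_i$ is nonadjacent in $H$ to at least one of $y_{i-1}$ and $y_{i+1}$, and so has at least two neighbors in $U$. Therefore $Y\subseteq N(B)$ and $e(U,Y)\ge10>2|U|$. So $u$ has at least three neighbors in $Y$, and two of them are consecutive, say $y_i$ and $y_{i+1}$. Lemma~\ref{lem:model}(i), with the set $B$ and the path $y_iuy_{i+1}$, gives a $C_5$-minor, a contradiction.
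\end{proof}

Lemma~\ref{lem:local} contradicts Lemma~\ref{lem:rigid}. Hence there is no counterexample, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
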